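\documentclass[11pt]{article}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ids}{Identities}[section]
\def\curl{\operatorname{curl}}
\def\Cov{\operatorname{Cov}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\ii{\mathrm{i}}

\title{Melting of a two-dimensional smectic into a nematic by dislocations at every positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The thermal equilibrium of a two-dimensional smectic, with harmonic elasticity and an unrestricted gas of dislocations, is studied on the square lattice. Toner and Nelson predicted in 1981, from a Debye--H\"uckel approximation, that such a medium behaves as a nematic at every positive temperature. The prediction is proved here with integer Burgers vectors, for all temperatures and all material constants. First, the fluctuation spectrum of the layer orientation is shown to be that of a Frank energy, with a bend modulus bounded away from zero and infinity, and the compression modulus is shown to vanish at long wavelengths. Next, the orientational correlation is bounded above and below by negative powers of the distance. Finally, the positional correlation is shown to decay exponentially in every direction. All three statements fail in the absence of dislocations.
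\end{abstract}

\section{Introduction}

A basic question in the statistical mechanics of defects is whether an ordered medium retains its order once dislocations can be created thermally. For a smectic in two dimensions, i.e., a stack of equidistant lines which may rotate at no cost, the question is sharpened by the fact that an isolated dislocation has finite elastic energy \cite{pershan}. Without dislocations the layers have long range orientational order, they resist compression, and their positional correlation along the normal decays only as $\exp(-c\sqrt{r})$ at distance $r$. Toner and Nelson \cite{tn} argued that free dislocations change all of this at any positive temperature, and that the medium is a nematic on large scales. Their theory is the standard description of thermal stripe phases. It rests on replacing the integer Burgers vectors by real variables, a step which is uncontrolled at low temperature, where almost all of them vanish. The same conclusion has been reached by non-rigorous duality arguments \cite{zr}. We know of no proof, and the purpose of this paper is to give one.

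We work with the energy of Toner and Nelson on the square lattice, keep the Burgers vectors integer, and assume no parameter to be small or large. We prove that the fluctuation spectrum has the form which they derived, with the core energy replaced by a function bounded between two positive constants (Proposition \ref{spectrum}), that orientational correlations decay algebraically (Proposition \ref{orient}), and that positional correlations decay exponentially (Proposition \ref{position}). Rigorous work on thermal dislocations has mostly had the opposite aim. Bauerschmidt et al.\ \cite{bchmr} and Giuliani and Theil \cite{gt} showed that three-dimensional harmonic crystals remain ordered at low temperature. Closer to our problem are the proofs of Debye screening by Brydges \cite{brydges} and of permanent confinement by G\"opfert and Mack \cite{gm}, which concern Coulomb charges of finite energy. They expand about a massive Gaussian field with exponentially decaying covariance. No such field is available here, since the correlations of the dislocation density are not even summable (Remark \ref{noclust}). Garban and Sep\'ulveda \cite{gs1} have obtained lower bounds, valid at all temperatures, on the fluctuations of vortices with logarithmic energy. These account for neutral pairs, whereas we have to detect free defects.

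Our proofs use no expansion. We rely on an inequality of Regev and Stephens-Davidowitz \cite{rsd} for Gaussian measures on lattices, whose monotonicity consequences are of the kind found earlier by Fr\"ohlich and Park \cite{fp}. The lower bound on fluctuations is a variance inequality of Barankin's type \cite{barankin}. In it we combine single and double Burgers vectors so as to cancel the only non-summable error term. The algebraic decay is obtained by applying this bound on each dyadic scale, after a reflection has been used to decouple the scales. The exponential decay is reduced to recovering information on a Gaussian field from its values modulo $2\pi$, a problem introduced in \cite{gs2}. We solve it by a counting argument familiar from topological error correction \cite{dklp}.

The paper is arranged as follows. Section \ref{prem} contains what we need about Gaussian measures on integer lattices. In Section \ref{elast} the Gibbs state of the smectic is constructed and its fluctuation spectrum is determined. Orientational and positional correlations are estimated in Section \ref{decay}. In both these sections, remarks compare the results with those for the perfect smectic. Section \ref{conc} lists what remains open, and two appendices contain the deferred proofs.

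\section{Mathematical Preliminaries}
\label{prem}

\subsection{Notation}

Let $e_1,e_2$ be the standard basis of $\Z^2$ and $|x|=\max(|x_1|,|x_2|)$. For real functions on a countable set, $\langle f,g\rangle=\sum_s f(s)g(s)$, $\|f\|_r$ is the $\ell^r$ norm, $\|f\|=\|f\|_2$, and $\delta_s$ is the indicator of $s$. On $\Z^2$ we put $\nabla_jf(x)=f(x+e_j)-f(x)$ and $\hat f(k)=\sum_xf(x)e^{-\ii k\cdot x}$. The measure $dk$ is the normalized Lebesgue measure on $[-\pi,\pi]^2$. The operator $\nabla_j$ has the Fourier multiplier $d_j=e^{\ii k_j}-1$, and we write
\[
p=|d_1|^2\asymp k_1^2,\qquad q=|d_2|^2\asymp k_2^2 .
\]
A multiplier $U(k)$ and the associated convolution operator are denoted by the same letter, and the kernel by $\check U$. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

A pair $w=(w_1,w_2)$ of functions on $\Z^2$ is regarded as a function on oriented edges. The value $w_j(x)$ is attached to the edge from $x$ to $x+e_j$ and changes sign when the edge is reversed. A face is labelled by its lower left corner $s$, so that $\curl w(s)=\nabla_1w_2(s)-\nabla_2w_1(s)$ is the circulation of $w$ around it. The letters $c$ and $C$ denote positive constants which depend at most on the parameters $B,K,E,T$, and $m$ introduced below.

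\subsection{Gaussian Measures on Integer Lattices}

Let $I$ be a finite set and $\Gamma$ a positive definite matrix indexed by $I$. We denote by $\EE_\Gamma$ the expectation for which $b\in\Z^I$ has probability $Z^{-1}\exp(-\frac12\langle b,\Gamma b\rangle)$, where $Z$ is the normalizing constant. The covariance matrix and the characteristic function are
\[
S_\Gamma=\EE_\Gamma[b\otimes b]\quad\text{and}\quad\Phi_\Gamma(f)=\EE_\Gamma\cos\langle f,b\rangle,\qquad f\in\R^I .
\]
The subscript is omitted when $\Gamma$ is fixed. For $v\in\Z^I$, we put $G_v(b)=\exp(\langle v,\Gamma b\rangle-\frac12\langle v,\Gamma v\rangle)$ and $J_v=(G_v-G_{-v})/2$.

\subsection{Useful Identities}
\label{ui}

The following identities are verified in Appendix \ref{appid}.

\begin{ids}
\label{ident}
For $v,v'\in\Z^I$ and $f,g\in\R^I$,

\noindent (a) (Shifts) $\EE[\langle f,b\rangle J_v]=\langle f,v\rangle$, $\ \EE[J_v\sin\langle f,b\rangle]=\Phi(f)\sin\langle f,v\rangle$, and $\ \EE[J_vJ_{v'}]=\sinh\langle v,\Gamma v'\rangle$.

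\noindent (b) (Duality) Let $\phi\in\R^I$ be a centred Gaussian vector with covariance $\Gamma$, and let $\rho$ be the density of $\phi$ modulo $2\pi$ on $(\R/2\pi\Z)^I$. Then $\Phi(f)=\rho(f)/\rho(0)>0$.

\noindent (c) (Riemann's formula) There are real functions $\Theta_r$, $r\in\{0,1\}^I$, such that $\Phi(f+g)\Phi(f-g)=\sum_r\Theta_r(f)\Theta_r(g)$.
\end{ids}

\subsection{Correlation Inequalities}

The next theorem is equivalent, by Poisson summation, to the main inequality of \cite{rsd}. Parts (a) and (b) of its corollary, and the fourth moment inequality behind part (c), are also in that paper. The proofs are short and we include them.

\begin{theorem}[Regev and Stephens-Davidowitz, 2017 \cite{rsd}]
\label{RSD}
For all $f,g\in\R^I$, $\ \Phi(f)^2\Phi(g)^2\le\Phi(f+g)\Phi(f-g)$.
\end{theorem}
\begin{proof}
By Identity \ref{ident}(c), $\Phi(f)\Phi(g)=\sum_r\Theta_r(\frac{f+g}2)\Theta_r(\frac{f-g}2)$ and $\sum_r\Theta_r(\frac{f\pm g}2)^2=\Phi(f\pm g)$. It remains to apply the Cauchy--Schwarz inequality.
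\end{proof}

\begin{cor}
\label{corr}
Let $V$ be a positive semidefinite matrix and $f\in\R^I$.

\noindent (a) $\Phi_\Gamma(f)\ge\exp(-\frac12\langle f,S_\Gamma f\rangle)$.

\noindent (b) $\Phi_{\Gamma+V}(f)\ge\Phi_\Gamma(f)$. Conditioning $b$ to lie in a linear subspace does not decrease $\Phi(f)$ and does not increase $\langle f,Sf\rangle$.

\noindent (c) $S_{\Gamma+V}^{-1}\ge S_\Gamma^{-1}+V$.

\noindent (d) For $\phi$ as in Identity \ref{ident}(b) and every Borel set $\mathcal A\subset(\R/2\pi\Z)^I$,
\[
\Phi_\Gamma(f)\,\PP(\phi\in\mathcal A)\le\big(\PP(\phi+f\in\mathcal A)\,\PP(\phi-f\in\mathcal A)\big)^{1/2}.
\]
\end{cor}
\begin{proof}
Write $X=\langle f,b\rangle$ and $Y=\langle g,b\rangle$, and note that $\langle b,Vb\rangle$ is a sum of terms of the form $Y^2$.

\noindent (a) The theorem with $g=f$ gives $\Phi(2f)\ge\Phi(f)^4$. Hence $\Phi(f)\ge\Phi(2^{-n}f)^{4^n}$, and we let $n\to\infty$.

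\noindent (b) The theorem implies $\Phi(f)\Phi(g)\le\frac12(\Phi(f+g)+\Phi(f-g))$, i.e., $\Cov(\cos X,\cos Y)\ge0$. Scaling $g$ to zero gives $\Cov(\cos X,Y^2)\le0$. Therefore $\frac{d}{dt}\Phi_{\Gamma+tV}(f)=-\frac12\Cov(\cos X,\langle b,Vb\rangle)\ge0$. The limit $t\to\infty$ conditions $b$ to lie in the kernel of $V$. The claim about $S$ follows on scaling $f$ to zero.

\noindent (c) The Taylor series of the nonnegative function $\log\Phi(f+g)+\log\Phi(f-g)-2\log\Phi(f)-2\log\Phi(g)$ starts at order four, with $\frac12\Cov(X^2,Y^2)-(\EE XY)^2$. Hence $\Cov(X^2,Y^2)\ge2\langle f,Sg\rangle^2$. For $S=S_{\Gamma+tV}$ this yields $dS/dt\le-SVS$ or, equivalently, $d(S^{-1})/dt\ge V$.

\noindent (d) By the theorem and Identity \ref{ident}(b), $\Phi(f)\rho(g)\le(\rho(g+f)\rho(g-f))^{1/2}$. We integrate over $g\in\mathcal A$ and use the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A Lower Bound on Fluctuations}

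Corollary \ref{corr}(c) bounds fluctuations from above. The following lemma bounds them from below. It requires neither that $\Gamma$ be small nor that its rows be summable uniformly in $I$. We set
\[
F(t)=\tfrac43\sin t-\tfrac16\sin2t,
\]
and note that $|F(t)-t|\le|t|^5$ by Taylor's formula. On vectors, $F$ acts componentwise.

\begin{lemma}
\label{fluct}
Suppose that $|\Gamma_{ij}|\le\gamma_0$ for all $i,j$ and that $\sum_j|\Gamma_{ij}|^5\le\kappa\gamma_0^5$ for all $i$. Let $M=\kappa e^{4\gamma_0}$. For $a,f\in\R^I$ with $a\ne0$, and with $A=\langle a,\Gamma a\rangle+M\|a\|^2$,
\begin{equation}
\label{fluctbounds}
\langle f,Sf\rangle\ge2\langle f,a\rangle-A\quad\text{and}\quad\Phi(f)^2\le\frac{A}{A+\langle a,F(f)\rangle^2}.
\end{equation}
\end{lemma}
\begin{proof}
Let $X=\langle f,b\rangle$ and $Y=\sum_ia_i(\frac43J_{\delta_i}-\frac16J_{2\delta_i})$. By Identity \ref{ident}(a),
\[
\EE[XY]=\langle f,a\rangle,\qquad\EE[Y\sin X]=\Phi(f)\langle a,F(f)\rangle,\qquad\EE Y^2=\sum_{i,j}a_ia_j\Psi(\Gamma_{ij}),
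\]
where
\[
\Psi(t)=\tfrac{16}{9}\sinh t-\tfrac49\sinh2t+\tfrac1{36}\sinh4t=\sum_{n\ \mathrm{odd}}\Big(\frac{8-2^n}{6}\Big)^2\frac{t^n}{n!}.
\]
The linear term of the series is $t$ and the cubic term vanishes. Hence $|\Psi(t)-t|\le(|t|/\gamma_0)^5e^{4\gamma_0}$ for $|t|\le\gamma_0$. The symmetric matrix with entries $\Psi(\Gamma_{ij})-\Gamma_{ij}$ thus has absolute row sums at most $M$, and so $\EE Y^2\le A$. The first bound follows from $\EE(X-Y)^2\ge0$. The second follows from
\[
\Phi(f)^2\langle a,F(f)\rangle^2\le A\,\EE\sin^2X\le A\,(1-\Phi(f)^2).\qedhere
\]
\end{proof}

\section{Elasticity of a Smectic with Dislocations}
\label{elast}

We first separate the distortion of the smectic into a compatible part and a part due to dislocations, and define the Gibbs state. We then calculate the covariance of the distortion in this state.

\subsection{The Gibbs State}

Let the layers be parallel to $e_1$, and let displacements be measured in units of the layer spacing. The distortion $w=(w_1,w_2)$ consists of the tilt $\theta=w_1$ of the layers and their compression $w_2$. In a perfect smectic $w=\nabla u$, where $u$ is the displacement. In general the dislocation density $b=\curl w$ is only required to be integer valued. The lattice form of the energy of \cite{tn} is
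\begin{equation}
\label{energy}
H(w)=\tfrac12\big(K\|\nabla_1\theta\|^2+B\|w_2\|^2+E\|b\|^2\big).
\end{equation}
The splay modulus $K$, the compression modulus $B$, the core constant $E$, and the temperature $T$ are arbitrary positive numbers. We introduce the multipliers
\[
D=Kp^2+Bq,\qquad U=\frac{BKp}{D},\qquad W=U+E .
\]
It is immediate that
\begin{equation}
\label{Ubounds}
pU\le B,\qquad qU\le Kp,\qquad\sqrt q\,U\le\sqrt{BK}.
\end{equation}
Moreover, $D\ge c\,p^{2t}q^{1-t}$ for $0\le t\le1$. The choices $t=2/3$ and $t=1/6$ show that $U$ and $\sqrt q/D$ are at most $C|k_1k_2|^{-2/3}$. In particular, both belong to $L^{5/4}(dk)$.

For a finitely supported real function $b$, define $w^b=(\theta^b,w_2^b)$ by
\begin{equation}
\label{wb}
\widehat{\theta^b}=-\frac{B\,\overline{d_2}}{D}\,\hat b,\qquad\widehat{w_2^b}=\frac{Kp\,\overline{d_1}}{D}\,\hat b .
\end{equation}
The Hausdorff--Young inequality gives
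\begin{equation}
\label{l5}
\check U,\ \check W,\ \theta^{\delta_0},\ w_2^{\delta_0}\in\ell^5(\Z^2),
\end{equation}
so that these functions also tend to zero at infinity. A direct calculation shows that $\curl w^b=b$ and
\[
H(\nabla u+w^b)=\tfrac12\langle u,Du\rangle+\tfrac12\langle b,Wb\rangle .
\]
A single dislocation therefore has the finite energy $W_0/2$, where $W_0=\int W\,dk=\max|\check W|$.

Let $\Lambda$ be a finite set of faces, outside which the smectic is perfect. In view of the splitting of the energy, the Gibbs state with weight $e^{-H/T}$ is the law of $w=\nabla u+w^b$, with $\nabla u$ and $b$ independent. Here $\nabla u$ is the stationary centred Gaussian field with the integrable spectral matrix $Td_i\overline{d_j}/D$, and $b\in\Z^\Lambda$ is distributed according to $\EE_{\Gamma_\Lambda}$, with
\[
\Gamma_\Lambda=\big(\check W(s-s')/T\big)_{s,s'\in\Lambda}.
\]
We denote the expectation by $\EE_\Lambda$. No restriction is placed on the number, the strength, or the separation of the dislocations in $\Lambda$.

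Let $X=X(w)$ be a finite linear combination of values of $w$, and put $f(s)=X(w^{\delta_s})$. Then $X=X(\nabla u)+\langle f,b\rangle$. If $v$ is the variance of $X(\nabla u)$, we have
\begin{equation}
\label{split}
\EE_\Lambda\cos X=e^{-v/2}\,\Phi_{\Gamma_\Lambda}(f)\quad\text{and}\quad\EE_\Lambda X^2=v+\langle f,S_{\Gamma_\Lambda}f\rangle,
\end{equation}
with $f$ restricted to $\Lambda$. By Corollary \ref{corr}(b), the first quantity decreases and the second increases with $\Lambda$. Their limits as $\Lambda\uparrow\Z^2$ therefore exist (the second in $[0,\infty]$) and are translation invariant. We denote them by $\EE_\infty\cos X$ and $\EE_\infty X^2$. By Corollary \ref{corr}(a),
\begin{equation}
\label{lowercos}
\EE_\infty\cos X\ge\exp\big(-\tfrac12\EE_\infty X^2\big).
\end{equation}

\subsection{The Fluctuation Spectrum}

Let $\sigma^2$ be the variance of an integer $n$ with weight $\exp(-En^2/2T)$, let $\kappa=\|\check W\|_5^5/W_0^5$, and put
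\begin{equation}
\label{Epm}
E_-=T/\sigma^2\quad\text{and}\quad E_+=E+\kappa Te^{4W_0/T}.
\end{equation}
Consider a real $f$ with $\hat f\in L^1(dk)$, and let $Q(f)=\lim_\Lambda\langle f,S_{\Gamma_\Lambda}f\rangle$. For any constant $E'>0$, trigonometric polynomials are dense in $L^2((U+E')dk)$. Hence, with $a$ ranging over finitely supported functions,
\begin{equation}
\label{legendre}
\sup_a\Big(2\langle f,a\rangle-\frac1T\langle a,(U+E')a\rangle\Big)=\int\frac{T|\hat f|^2}{U+E'}\,dk .
\end{equation}
Lemma \ref{fluct} applies to $\Gamma_\Lambda$ with $\gamma_0=W_0/T$. It shows that $Q(f)$ is at least \eqref{legendre} with $E'=E_+$. Next we use Corollary \ref{corr}(c), taking for $\Gamma$ the identity multiplied by $E/T$ and for $V$ the restriction of $U/T$ to $\Lambda$. This gives $\langle a,S_{\Gamma_\Lambda}^{-1}a\rangle\ge\langle a,(U+E_-)a\rangle/T$ for $a\in\R^\Lambda$. Since $\langle f,Sf\rangle=\sup_a(2\langle f,a\rangle-\langle a,S^{-1}a\rangle)$, we arrive at
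\begin{equation}
\label{sandwich}
\int\frac{T|\hat f|^2}{U+E_+}\,dk\le Q(f)\le\int\frac{T|\hat f|^2}{U+E_-}\,dk .
\end{equation}
On $\ell^2(\Z^2)$ the quadratic form $Q$ is bounded and translation invariant, and is thus given by an even multiplier. By \eqref{sandwich} the multiplier can be written as $T/(U+E_*)$, with $E_-\le E_*(k)\le E_+$. This representation extends by density to all $f$ for which the bounds \eqref{sandwich} are finite. For the remaining $f$ both of its sides are infinite.

By \eqref{wb} and \eqref{split}, and with $N=D(U+E_*)=Kp(B+E_*p)+BE_*q$, the spectral densities of $\theta$ and $w_2$ are $T$ times
\[
\frac pD+\frac{B^2q}{DN}=\frac{B+E_*p}{N}\qquad\text{and}\qquad\frac qD+\frac{K^2p^3}{DN}=\frac{Kp+E_*q}{N},
\]
respectively. We have thus proved the following.

\begin{proposition}
\label{spectrum}
For all $B,K,E,T>0$ there is a measurable function $E_*(k)$, lying between the positive constants \eqref{Epm}, such that for every finitely supported $g$
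\[
\EE_\infty\langle g,b\rangle^2=\int\frac{T|\hat g|^2}{U+E_*}\,dk,\qquad
\EE_\infty\langle g,\theta\rangle^2=\int\frac{T|\hat g|^2}{Kp+K_3\,q}\,dk,\qquad
\EE_\infty\langle g,w_2\rangle^2=\int\frac{T|\hat g|^2}{B+\Delta}\,dk,
\]
where
\[
K_3(k)=\frac{BE_*}{B+E_*p}\qquad\text{and}\qquad\Delta(k)=\frac{E_*Kp^2}{Kp+E_*q}\le E_+p .
\]
\end{proposition}

\begin{rem}[Frank constants]
The spectrum of $\theta$ is that of a nematic with splay modulus $K$ and bend modulus $K_3$. Treating $b$ as a real variable, as in \cite{tn}, gives the same formulas with $E_*=E$. As $k\to0$, all limit points of $K_3(k)$ lie in $[E_-,E_+]$. Since $E_-\sim(T/2)e^{E/2T}$ as $T\to0$, the bend modulus at long wavelengths grows exponentially in $1/T$. The rate lies between the core energy of a dislocation and eight times its total energy.
\end{rem}

\begin{rem}[Loss of the compression modulus]
Impose a small stress-free compression $g$, i.e., replace $B\|w_2\|^2$ by $B\|w_2-g\|^2$ in \eqref{energy}. The second order change in the free energy is $\frac12B\|g\|^2-\frac{B^2}{2T}\EE_\Lambda\langle g,w_2\rangle^2$. We write its limit as $\frac12\int B_{\rm eff}|\hat g|^2dk$. In the perfect smectic $B_{\rm eff}=BKp^2/D$, which equals $B$ when $k_2=0$. With dislocations, $B_{\rm eff}=B\Delta/(B+\Delta)\le E_+k_1^2$, which vanishes as $k\to0$ in any manner.
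\end{rem}

\begin{rem}[Comparison with Debye screening]
\label{noclust}
Near $k=0$, the spectral density of $b$ tends to zero in the region $|k_2|\le k_1^2$ and is bounded below in the region $|k_2|\ge|k_1|$. It has no continuous version. The covariance of $b$ is therefore not summable, unlike that of the screened Coulomb gas of \cite{brydges}.
\end{rem}

\section{Decay of Orientational and Positional Correlations}
\label{decay}

A large variance of $X$ does not by itself make $\EE_\infty\cos X$ small. The upper bounds in this section need separate arguments. By \eqref{split} and monotonicity, it suffices in each case to estimate $\Phi_{\Gamma_\Lambda}(f)$ for one sufficiently large $\Lambda$.

\subsection{Orientational Correlations}

Fix $m>0$ and $y\ne0$, and let $X=m(\theta(0)-\theta(y))$. Proposition \ref{spectrum} gives $K_3\ge BE_-/(B+E_-p)$, whence $(Kp+K_3q)^{-1}\le(Kp+E_-q)^{-1}+C$. The standard asymptotics of the lattice Green function now yield
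\begin{equation}
\label{varlog}
\EE_\infty X^2\le m^2T\int\frac{|1-e^{\ii k\cdot y}|^2}{Kp+E_-q}\,dk+C\le\frac{m^2T}{\pi\sqrt{KE_-}}\log|y|+C .
\end{equation}
Together with \eqref{lowercos}, this bounds the correlation from below.

For the upper bound we show that each dyadic scale below $|y|$ contributes a factor smaller than one. Let $t(s)=s_2+\frac12$ be the height of the centre of the face $s$, and let $\bar s=(s_1,-1-s_2)$ be its mirror image. A function $b$ is called odd if $b(\bar s)=-b(s)$. For $j\ge0$, let
\[
\Lambda_j=\{s:\ 2^j<|t(s)|<2^{j+1},\ |s_1|\le2^{j+1}\}\quad\text{and}\quad\Lambda_j^+=\Lambda_j\cap\{t>0\}.
\]

\begin{lemma}
\label{hardy}
There is an absolute constant $C_0\ge1$ with the following property. If $b=\sum_jb_j$ is a finite sum, with $b_j$ real, odd, and supported in $\Lambda_j$, then $\langle b,Wb\rangle\le C_0\sum_j\langle b_j,Wb_j\rangle$.
\end{lemma}
\begin{proof}
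The sets $\Lambda_j$ are disjoint, so it is enough to consider $U$ in place of $W$. Take the Fourier transform in $s_1$ and fix $k_1\ne0$. On functions of $t$ we have $U=Kp\,(\mu+\nabla_2^*\nabla_2)^{-1}$, with $\mu=Kp^2/B$. Let $\|\psi\|_+^2=\mu\|\psi\|^2+\|\nabla_2\psi\|^2$, and let $\|\cdot\|_-$ be the dual norm. We have to show that $\|b\|_-^2\le C_0\sum_j\|b_j\|_-^2$, with $C_0$ independent of $\mu$.

Choose functions $\chi_j(t)\in[0,1]$, with Lipschitz constant $2^{1-j}$, which equal one for $2^j\le|t|\le2^{j+1}$ and vanish unless $2^{j-1}<|t|<2^{j+2}$. The function $\psi=(\mu+\nabla_2^*\nabla_2)^{-1}b$ is odd. Hence $|\psi(t)|$ is at most the sum of the moduli of its increments between $-\frac12$ and $|t|$, and the discrete Hardy inequality bounds $\sum_t|\psi(t)|^2/t^2$ by an absolute multiple of $\|\nabla_2\psi\|^2$. The supports of the $\chi_j$ have bounded overlap, so the product rule gives $\sum_j\|\chi_j\psi\|_+^2\le C_0\|\psi\|_+^2$. Since $\|\psi\|_+=\|b\|_-$, we obtain
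\[
\|b\|_-^2=\sum_j\sum_t\overline{b_j}\,\chi_j\psi\le\sum_j\|b_j\|_-\|\chi_j\psi\|_+\le\Big(C_0\sum_j\|b_j\|_-^2\Big)^{1/2}\|b\|_- .\qedhere
\]
\end{proof}

Let $\Lambda$ contain all the $\Lambda_j$ with $2^{j+1}\le|y|$. We condition $b$ to be odd and supported in the union of these sets. Such a $b$ is parametrized by its integer values on the sets $\Lambda_j^+$, and $\langle f,b\rangle=\sum_{t(s)>0}f^o(s)b(s)$, where $f^o(s)=f(s)-f(\bar s)$. We then replace the energy by the larger one from Lemma \ref{hardy}, for which the scales are independent. By Corollary \ref{corr}(b), neither step decreases the characteristic function. Therefore
\begin{equation}
\label{product}
\Phi_{\Gamma_\Lambda}(f)\le\prod_{2^{j+1}\le|y|}\Phi_{\Gamma_j}(f^o),\qquad\Gamma_j=\frac{2C_0}{T}\Big(\check W(s-s')-\check W(\bar s-s')\Big)_{s,s'\in\Lambda_j^+}.
\end{equation}
By \eqref{l5}, the matrices $\Gamma_j$ satisfy the hypotheses of Lemma \ref{fluct} with $M\le C$, uniformly in $j$.

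To estimate the $j$th factor, put $L=2^j$. Fix a smooth even function $\chi$ which equals one on $[-1,1]$ and vanishes outside $(-2,2)$, and let $\vartheta(s)=\chi(s_1/L)\chi(s_2/L)$. The distortion $(\vartheta,0)$ rotates the layers near the origin without compressing them. Its dislocation density $a=-\nabla_2\vartheta$ is real, odd, and supported in $\Lambda_j$. We use the restriction $a^+$ of $a$ to $\Lambda_j^+$ in Lemma \ref{fluct}. Since $qU\le Kp$,
\[
A=\frac{C_0}{T}\langle a,Wa\rangle+M\|a^+\|^2\le C\big(\|\nabla_1\vartheta\|^2+\|\nabla_2\vartheta\|^2\big)\le C .
\]
By \eqref{wb}, $\theta^a=\vartheta-B^{-1}U\nabla_1^*\nabla_1\vartheta$. H\"older's inequality gives
\[
\|\theta^a-\vartheta\|_\infty\le B^{-1}\|\check U\|_5\,\|\nabla_1^*\nabla_1\vartheta\|_{5/4}\le CL^{-2}L^{8/5}=CL^{-2/5}.
\]
As $\vartheta(0)=1$ and $\vartheta(y)=0$, it follows that
\[
\langle a^+,f^o\rangle=\langle a,f\rangle=m\big(\theta^a(0)-\theta^a(y)\big)=m+O(L^{-2/5}).
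\]
Finally, $\|f\|_5\le2m\|\theta^{\delta_0}\|_5$, so that $|\langle a^+,F(f^o)-f^o\rangle|\le\|a\|_\infty\|f^o\|_5^5\le C/L$. Consequently $\langle a^+,F(f^o)\rangle\ge m/2$ for all $j\ge j_0$, where $j_0$ does not depend on $y$. For these $j$, the second bound in \eqref{fluctbounds} gives $\Phi_{\Gamma_j}(f^o)\le e^{-c}$. There are at least $\log_2|y|-C$ such factors in \eqref{product}, and the others are at most one. Combining this with \eqref{varlog} and translation invariance, we obtain the following result.

\begin{proposition}
\label{orient}
For all $B,K,E,T,m>0$ there is an $\eta_->0$ such that, for all $x\ne y$,
\[
c\,|x-y|^{-\eta_+}\le\EE_\infty\cos\big(m(\theta(x)-\theta(y))\big)\le C\,|x-y|^{-\eta_-},\qquad\eta_+=\frac{m^2T}{2\pi\sqrt{KE_-}} .
\]
\end{proposition}

\begin{rem}[Restoration of rotational symmetry]
In the perfect smectic $\theta(0)$ has the finite variance $T\int(p/D)\,dk$, and the correlation above has a positive limit. The states $\EE_\Lambda$ are surrounded by this ordered medium. Our argument, applied to $X=m\theta(0)$, gives $\EE_\Lambda\cos(m\theta(0))\le Cr^{-\eta}$ for some $\eta>0$ whenever $\Lambda\supset\{|s|\le r\}$. The orientation imposed from outside is thus forgotten.
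\end{rem}

\subsection{Positional Correlations}
\label{pos}

In the presence of dislocations the displacement is defined only modulo the layer spacing. For a lattice path $\gamma$ from $x$ to $y$, let $X=2\pi\sum_\gamma w$. Since $b$ is integer valued, $\cos X$ does not depend on the choice of $\gamma$. Its expectation is the correlation of the density wave between $x$ and $y$. We shall use Corollary \ref{corr}(d), with an event $\mathcal A$ which detects that $f(s)=2\pi\sum_\gamma w^{\delta_s}$ winds around $x$.

We first describe $f$. By translation, $f(s+e_j)=2\pi\sum_{\gamma-e_j}w^{\delta_s}$. The path $\gamma-e_j$, the reverse of $\gamma$, and two edges parallel to $e_j$ form a closed loop. The circulation of $w^{\delta_s}$ along this loop is its winding number around the face $s$. This in turn is the signed number $\nu(s,s+e_j)$ of crossings of $\gamma$ with the step between the centres of $s$ and $s+e_j$. Hence
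\[
f(s+e_j)-f(s)-2\pi\nu(s,s+e_j)=2\pi\big(w_j^{\delta_s}(x-e_j)-w_j^{\delta_s}(y-e_j)\big).
\]
By \eqref{l5} there is a function $\omega(r)\to0$, independent of $x$, $y$, and $\gamma$, such that
\begin{equation}
\label{slow}
|f(s+e_j)-f(s)-2\pi\nu(s,s+e_j)|\le\omega(r)\quad\text{if }|s-x|\ge r\text{ and }|s-y|\ge r .
\end{equation}

Next we introduce blocks adapted to the anisotropy of $U$. For an integer $\ell\ge1$ and $n\in\Z^2$, let $s_n=(\ell n_1,\ell^2n_2)$, and let $Q_n$ be the set of the $\ell^3$ faces in $s_n+[0,\ell)\times[0,\ell^2)$. For neighbouring $n$ and $n'$, the segment between the centres of $s_n$ and $s_{n'}$ is called a \emph{link} and is denoted by $e=nn'$. We put $Q_e=Q_n\cup Q_{n'}$. The links divide the plane into rectangular \emph{cells}, and each point of $\Z^2$ lies inside exactly one cell. The curl of a function on oriented links is its circulation around the cells.

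Let $P_x$ and $P_y$ be the cells containing $x$ and $y$. Let $R$ be the least number of links crossed by a path of cells from one to the other. Then $R\ge|x-y|/\ell^2-1$, and we may assume $R\ge1$. If $\nu_e$ is the signed number of crossings of $\gamma$ with $e$, then $\curl\nu=\pm1$ on $P_x$, and $\curl\nu=0$ on every cell other than $P_x$ and $P_y$. From now on we consider only the cells at distance less than $R$ from $P_x$, which we call \emph{inner}, and the links bounding them. We take $\Lambda$ to contain $Q_e$ for all these links.

Let $\phi$ be the stationary centred Gaussian field with covariance $\check W/T$. Its restriction to $\Lambda$ has covariance $\Gamma_\Lambda$. Put $\lambda=\EE e^{\ii\phi(0)}=e^{-W_0/2T}$, which is positive because a dislocation has finite energy. With $\phi_n$ the average of $\phi$ over $Q_n$, define for $e=nn'$
\begin{equation}
\label{xi}
\xi_e(\phi)=|\phi_n-\phi_{n'}|+\sum_{n''\in\{n,n'\}}\Big|\ell^{-3}\sum_{s\in Q_{n''}}e^{\ii(\phi(s)-\phi_{n''})}-\lambda\Big| .
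\end{equation}
We call $e$ \emph{bad} if $\xi_e>\lambda/10$. By Lemma \ref{peierls}, we can fix $\ell$, depending only on $B,K,E,T$, so that any $N$ given links are all bad with probability at most $2^{-8N}$. We then fix $r_0$ with $2\ell^2\omega(r_0)\le\lambda/10$. Let $\mathcal B$ consist of the bad links and of the links for which $Q_e$ comes within distance $r_0$ of $x$ or $y$. The number of links of the second kind is at most a constant $N_0$.

A set of links is called \emph{thin} if every self-avoiding path of $R$ steps, starting at the cell $P_x$, crosses fewer than $R/2$ of them. There are at most $4^R$ such paths, and the links crossed by each have $2^R$ subsets. Therefore
\begin{equation}
\label{piR}
\pi_R:=\PP(\mathcal B\text{ is not thin})\le8^R\,2^{-8(R/2-N_0)}=2^{8N_0-R}.
\end{equation}

We can now define the event. For $\alpha\in(\R/2\pi\Z)^\Lambda$, let $\psi_n\in\R/2\pi\Z$ be the argument of $\sum_{s\in Q_n}e^{\ii\alpha(s)}$, or zero if the sum vanishes. For a link $e=nn'$ directed along $e_1$ or $e_2$, let $h_e(\alpha)\in[-\pi,\pi)$ represent $\psi_{n'}-\psi_n$. Let $\mathcal A$ be the set of those $\alpha$ for which there is a real function $\varepsilon$ on oriented links, with thin support, such that $\curl\varepsilon=\curl h(\alpha)$ on all inner cells. This is a Borel set, since the condition places $h(\alpha)$ in a finite union of linear subspaces.

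Consider $\alpha=\phi+\tau f$, with $\tau\in\{0,1,-1\}$. Let $\tilde\psi_n\in\R$ be a representative of $\psi_n$ nearest to $\phi_n+\tau f(s_n)$. Suppose that $e=nn'\notin\mathcal B$. By \eqref{slow}, $f$ differs from $f(s_n)$ on $Q_n$ by at most $\lambda/10$ modulo $2\pi$. The average of $\exp(\ii(\alpha-\phi_n-\tau f(s_n)))$ over $Q_n$ is thus within $\lambda/5$ of $\lambda$, and
\[
|\tilde\psi_n-\phi_n-\tau f(s_n)|\le\arcsin\tfrac15<\tfrac14 .
\]
The same holds for $n'$. In addition, $|\phi_{n'}-\phi_n|\le\frac1{10}$ and, again by \eqref{slow}, $|f(s_{n'})-f(s_n)-2\pi\nu_e|\le\frac1{10}$. The number $\tilde\psi_{n'}-\tilde\psi_n-2\pi\tau\nu_e$ therefore has modulus less than $\pi$, and so it equals $h_e(\alpha)$. It follows that the function
\[
\varepsilon^\tau_e=h_e(\alpha)-(\tilde\psi_{n'}-\tilde\psi_n)+2\pi\tau\nu_e
\]
is supported in $\mathcal B$. By construction, $\curl\varepsilon^\tau=\curl h(\alpha)+2\pi\tau\curl\nu$.

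Assume that $\mathcal B$ is thin. The case $\tau=0$ shows that $\phi\in\mathcal A$. We claim that $\phi+\tau f\notin\mathcal A$ for $\tau=\pm1$. Otherwise, with $\varepsilon$ as in the definition of $\mathcal A$, the curl of $\varepsilon^\tau-\varepsilon$ is $\pm2\pi$ on $P_x$ and zero on the other inner cells. Consider the cells which can be reached from $P_x$ by crossing only links where $\varepsilon^\tau\ne\varepsilon$. If all of them were inner, the sum of the curl over them would vanish, because $\varepsilon^\tau=\varepsilon$ on the boundary of their union. But this sum is $\pm2\pi$. Hence there is a self-avoiding path of $R$ steps from $P_x$ which crosses only links in the union of two thin sets. This is impossible, and the claim is proved.

We conclude that $\PP(\phi\in\mathcal A)\ge1-\pi_R$ and $\PP(\phi\pm f\in\mathcal A)\le\pi_R$. Corollary \ref{corr}(d) gives $\Phi_{\Gamma_\Lambda}(f)(1-\pi_R)\le\pi_R$, and so $\Phi_{\Gamma_\Lambda}(f)\le2\pi_R$. In view of \eqref{piR}, this establishes our last result.

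\begin{proposition}
\label{position}
For all $B,K,E,T>0$ there are $c,C>0$ such that, for all $x,y\in\Z^2$ and every lattice path $\gamma$ from $x$ to $y$,
\[
0\le\EE_\infty\cos\Big(2\pi\sum_\gamma w\Big)\le Ce^{-c|x-y|}.
\]
\end{proposition}

\begin{rem}[Correlations along the layer normal]
Let $y=x+re_2$, with $\gamma$ straight. The spectral density of $w_2$ is at most $T/B$, so by \eqref{lowercos} the correlation is at least $\exp(-2\pi^2Tr/B)$. Its logarithm is thus exactly of order $-r$. In the perfect smectic the variance of $u(y)-u(x)$ is $T\int|1-e^{\ii k_2r}|^2D^{-1}dk\asymp\sqrt r$, and the logarithm is only of order $-\sqrt r$.
\end{rem}

\section{Conclusion}
\label{conc}

We have shown that the harmonic smectic with integer dislocations has, at every positive temperature, the three properties of a nematic predicted by Toner and Nelson: Frank elasticity without a compression modulus, algebraic decay of orientational correlations, and exponential decay of positional correlations. The estimates determine the form of these laws but not their constants. We have not proved that $K_3(k)$ has a limit as $k\to0$, that the two exponents in Proposition \ref{orient} can be taken equal, or that $\theta$ has a Gaussian scaling limit. The model itself contains neither disclinations, whose unbinding should end the nematic phase at high temperature, nor the anharmonic terms required by invariance under finite rotations. Since our arguments depend on the energy being quadratic, the inclusion of such terms would call for other methods.

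\appendix

\section{Proof of Identities in Section \ref{ui}}
\label{appid}

(a) Multiplying the weight of $b$ by $G_v(b)$ gives the weight of $b-v$. Hence $\EE[O(b)G_v]=\EE\,O(b+v)$ for every function $O$ of at most exponential growth. The first two identities follow on taking $O=\langle f,b\rangle$ and $O=\sin\langle f,b\rangle$. The choices $O=1$ and $O=G_{v'}$ give $\EE G_v=1$ and $\EE[G_vG_{v'}]=e^{\langle v,\Gamma v'\rangle}$, which yields the third.

\noindent (b) The density $\rho$ is smooth and positive. Its Fourier series is $\rho(f)=(2\pi)^{-|I|}\sum_{b\in\Z^I}e^{-\langle b,\Gamma b\rangle/2}e^{\ii\langle f,b\rangle}$.

\noindent (c) Write $\Phi(f+g)\Phi(f-g)$ as a sum over pairs $(b,b')$, and put $n=b+b'$ and $n'=b-b'$. Then $(n,n')$ ranges over all pairs which are congruent modulo $2$. The phase is $\langle f,n\rangle+\langle g,n'\rangle$, and $\langle b,\Gamma b\rangle+\langle b',\Gamma b'\rangle=\frac12(\langle n,\Gamma n\rangle+\langle n',\Gamma n'\rangle)$. The identity therefore holds with
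\[
\Theta_r(f)=Z^{-1}\sum_{n\in r+2\Z^I}e^{-\langle n,\Gamma n\rangle/4}\,e^{\ii\langle f,n\rangle},
\]
which is real because $r+2\Z^I$ is symmetric about the origin.

\section{A Lemma for Proposition \ref{position}}

We use the Gaussian concentration inequality \cite{ledoux}: if a function $\Xi$ of a standard Gaussian vector has Lipschitz constant $L$, then $\PP(\Xi\ge\EE\Xi+t)\le\exp(-t^2/2L^2)$ for $t>0$. The notation is that of Section \ref{pos}, and the constants $C$ below do not depend on $\ell$.

\begin{lemma}
\label{peierls}
If $\ell$ is sufficiently large, depending only on $B,K,E,T$, then for every set $\mathcal E$ of $N$ links the probability that all of them are bad is at most $2^{-8N}$.
\end{lemma}
\begin{proof}
The fields $\phi$ and $e^{\ii\phi}$ have covariances $\check W/T$ and $\lambda^2(e^{\check W/T}-1)$, which tend to zero at infinity. As $\ell\to\infty$, their block averages thus converge in mean square to $0$ and $\lambda$, respectively. Hence $\EE\xi_e\le\lambda/20$ for all $e$, once $\ell$ is large.

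If a real function $g$ is added to $\phi$, each of the three terms in \eqref{xi} changes by at most
\[
\Big(\ell^{-6}\sum_{s,s'\in Q_e}|g(s)-g(s')|^2\Big)^{1/2}.
\]
A pair $(s,s')$ belongs to at most four of the sets $Q_e$. The difference $z=s'-s$ then satisfies $|z_1|<2\ell$ and $|z_2|<2\ell^2$, which leaves at most $16\ell^3$ values. With the maximum taken over these $z$,
\begin{equation}
\label{lip}
\sum_e|\xi_e(\phi+g)-\xi_e(\phi)|^2\le C\ell^{-3}\max_z\|g(\cdot+z)-g\|^2 .
\end{equation}
For the same $z$, $|e^{\ii k\cdot z}-1|^2\le2z_1^2p+4|z_2|\sqrt q$. By \eqref{Ubounds} this implies $|e^{\ii k\cdot z}-1|^2W\le C\ell^2$. If $g=(W/T)^{1/2}\zeta$ with $\zeta\in\ell^2(\Z^2)$, the right hand side of \eqref{lip} is therefore at most $C\|\zeta\|^2/\ell$.

The field $\phi$ is the image of white noise under $(W/T)^{1/2}$, whose kernel is square summable. The sum $\Xi=\sum_{e\in\mathcal E}\xi_e$ involves finitely many values of $\phi$, and so depends only on a finite dimensional projection of the noise. By the Cauchy--Schwarz inequality and the preceding estimate, its Lipschitz constant is at most $(CN/\ell)^{1/2}$. If all the links of $\mathcal E$ are bad, then $\Xi\ge\EE\Xi+N\lambda/20$. The probability of this is at most $\exp(-\lambda^2\ell N/(800C))$, which is at most $2^{-8N}$ for large $\ell$.
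\end{proof}

\end{document}
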